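# The Modified Airy Function Approximation and Its Refinement as Rigorous Bounds for Double-Well Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Modified Airy Function (MAF) approximation gives smooth semiclassical wave functions for the harmonic oscillator and the double well. Its accuracy there has been judged against numerical solutions, and its ground-state energy stays about 12% too high as the barrier grows. We prove that the potential neglected by the method is positive whenever $V-E$ is a polynomial with only real zeros. MAF energies are then upper bounds, with no semiclassical limit required. For two joined parabolas we obtain explicit two-sided bounds for every level and every barrier height. For a class that includes all quartic double wells, at energies with four real turning points, we show that the two-turning-point refinement of the MAF gives a strictly better upper bound. Its error has a closed-form bound. For symmetric wells we also bound the error of the wave function and the relative error of the tunnelling splitting.

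## I. Introduction

The simple harmonic oscillator (SHO) and the double-well potential (DWP) are the usual testing grounds for semiclassical methods. Wine, Achtymichuk and Marsiglio [1] used both to show that the patched Wentzel-Kramers-Brillouin (WKB) wave function is discontinuous. They then applied the MAF approximation [2,3] to a DWP made of two parabolas. The resulting wave functions are smooth and close to the numerical ones.

That work leaves three things open. It gives no error bound. It treats one double well, which is also exactly solvable. Finally, its ground-state energy is too high by $0.121$, in units of $\hbar\omega/2$, even when the tunnelling splitting has fallen to $10^{-6}$.

Much is known about such approximations in general. Miller and Good [4] replaced the Airy function by a parabolic cylinder function, which handles two turning points together; see also Ref. [5]. Olver [6] bounded the errors of both constructions by the variation of an error-control function. That quantity must be evaluated for each potential and energy, and it does not give the sign of the error. For single wells, Bohr-Sommerfeld quantization has been proved as $\hbar\to0$ [7,8], and Dong, Miller and Young [9] obtain an $O(\hbar^2)$ error uniformly down to the bottom of the well, with an unspecified constant. The asymptotics of the splitting are well understood [10–12]. Very accurate trial functions for the quartic well are available [13], with their accuracy assessed numerically. One-sided inequalities from Sturm comparison have been obtained for the zeros of particular special functions [14].

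The approximations used here are those of Refs. [2–4]. Our contribution is a structural fact about them, which to our knowledge is new. When all turning points are real, the inverse of the semiclassical change of variable maps the upper half-plane into itself. This fixes the sign of the error and bounds its size. For every quartic double well, at energies with four real turning points, it leads to the ordering

$$\text{exact energy}\;<\;\text{Miller-Good energy}\;<\;\text{MAF energy}.$$

We begin with the SHO. We then treat the DWP of Ref. [1], followed by general double wells. All proofs are in the appendices.

## II. The Simple Harmonic Oscillator

As in Ref. [1], lengths are measured in units of $\sqrt{\hbar/m\omega}$ and energies in units of $\hbar\omega/2$. The Hamiltonian is $H=-d^2/dz^2+v(z)$, with exact levels $\epsilon_0<\epsilon_1<\dots$ and real normalized eigenfunctions $\psi_n$. The SHO has $v=z^2$.

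### A. The MAF Formalism

Put $Q=v-\epsilon$. Choose a comparison function $P$ and a smooth change of variable $s(z)$, with $s'\ne0$, such that

$$P(s)\,s'^2=Q(z).\tag{1}$$

If $\phi''=P\phi$, differentiation shows that $\tilde\psi=|s'|^{-1/2}\phi(s)$ satisfies exactly

$$(H+U)\tilde\psi=\epsilon\tilde\psi,\qquad U=-\tfrac12\{s,z\},\qquad \{s,z\}=\frac{s'''}{s'}-\frac32\Big(\frac{s''}{s'}\Big)^2.\tag{2}$$

We call $U$ the *residual*. It depends on $\epsilon$.

The MAF takes $P(s)=s$, so that $\phi$ is a combination of Ai and Bi. For a turning point $z_t$, the variable $s$ is then Langer's variable $q$:

$$\tfrac23|q|^{3/2}=\Big|\int_{z_t}^z|Q|^{1/2}dz'\Big|,\qquad \operatorname{sgn}q=\operatorname{sgn}Q.\tag{3}$$

Pieces belonging to different turning points are joined with continuous value and slope. A *level* $\tilde\epsilon$ of the approximation is an energy at which the joined function is square integrable. We label it by its number of nodes $n$.

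Bounds on $U$ become bounds on the approximation through the following standard facts.

**Lemma 1.** *Let $\tilde\psi$ be normalized, have $n$ nodes, and satisfy $(H+U)\tilde\psi=\tilde\epsilon\tilde\psi$ with $0\le U\le\eta$. Put $\cos\theta=|\langle\psi_n,\tilde\psi\rangle|$ and $\langle U\rangle=\int U\tilde\psi^2$. Then*

$$\tilde\epsilon-\eta\le\epsilon_n\le\tilde\epsilon,\tag{4}$$

$$\sin\theta\le\frac{\eta}{2\Gamma},\qquad \big|\epsilon_n-(\tilde\epsilon-\langle U\rangle)\big|\le\frac\eta2\tan\theta.\tag{5}$$

*Here $\Gamma$ is the distance from $\tilde\epsilon-\eta/2$ to the exact levels other than $\epsilon_n$. If $v$ and $U$ are even, only levels of the same parity count. If $U>0$ almost everywhere, then $\epsilon_n<\tilde\epsilon$.*

The quantity $\tilde\epsilon-\langle U\rangle$ is the usual first-order corrected energy [3].

### B. The Residual for the SHO

**Lemma 2.** *For $Q=z^2-\epsilon$ and the turning point $z_t=\sqrt\epsilon$, the MAF residual satisfies*

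$$0<U_{\rm SHO}(z)\le\frac{3}{10\,(z+\sqrt\epsilon)^2}\qquad(z\ge0).\tag{6}$$

The constant is nearly optimal, since $\epsilon\,U_{\rm SHO}(0)=\frac12-\frac{20}{9\pi^2}\approx0.275$. Equations (4) and (6) explain why the MAF energies $1.121,\,3.035,\,5.023,\dots$ of Ref. [1] approach the odd integers from above.

## III. The Double-Well Potential

### A. The MAF for Two Joined Parabolas

The DWP of Ref. [1] is

$$v(z)=(|z|-z_0)^2,\tag{7}$$

and its two Airy pieces are joined at $z=z_0$. We extend the construction above the barrier by keeping the turning point $z_0-\sqrt\epsilon$ of the parabola even when it is negative.

**Theorem 1.** *For every $z_0\ge0$ and every $n$, the MAF has a level $\tilde\epsilon$ with $n$ nodes. Every such level satisfies*

$$\tilde\epsilon-\frac{3}{10\tilde\epsilon}\le\epsilon_n<\tilde\epsilon,\tag{8}$$

*and Eq. (5) holds with $\eta=3/(10\tilde\epsilon)$. If $z_0-\sqrt{\tilde\epsilon}\ge4$, then $\sin\theta\le3/(20\tilde\epsilon)$.*

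No exact solution is needed to use Eq. (5), because Eq. (8) also locates the neighbouring levels. For example, Ref. [1] lists the even MAF levels $1.0716$ and $2.7734$ at $z_0^2=4$. These give $\Gamma\ge1.73$ and $\sin\theta\le0.081$ for the ground state. The corrected energy is then guaranteed to within $0.012$, whereas the uncorrected error is $0.12$.

### B. The Sign of the Residual

Positivity of the residual is not special to parabolas. Let $Q$ be a real polynomial with only real zeros, and make one of two choices.

1. Choose a simple zero $z_t$, oriented so that $Q'(z_t)>0$, and put $P(s)=s$.
2. Choose consecutive simple zeros $z_1<z_2$ with $Q<0$ between them, and put

$$P(s)=s^2-\kappa^2,\qquad \kappa^2=\frac2\pi\int_{z_1}^{z_2}\sqrt{-Q}\,dz.\tag{9}$$

Let $I$ be the largest open interval that contains the chosen zeros and no others. Let $s$ be the increasing solution of Eq. (1) on $I$ that sends them to the zeros of $P$. It is real analytic, with $s'>0$ [6]. Let $p=\deg Q-\deg P$ be the number of remaining zeros.

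**Theorem 2.** *The inverse of $s$ extends to a holomorphic map of the upper half-plane into itself. If $p=0$ then $U\equiv0$, and if $p>0$ then $U>0$ throughout $I$. If the remaining zeros all lie to the left of $I$, and $z_*$ is the largest of them, then $s$ is convex and*

$$U(z)\le\frac{3p(p+4)}{16\,(z-z_*)^2}.\tag{10}$$

The condition on the zeros cannot simply be dropped. For $Q=z+z^3$ one has $q=z+z^3/7+\dots$, so $U(0)=-3/7$.

### C. Energies for General Double Wells

Call a continuous potential *admissible* at energy $\epsilon$ if, for each sign,

$$v(\pm z)-\epsilon=(z-z_1)(z-z_2)R(z)\qquad(z\ge0).\tag{11}$$

Here $0<z_1<z_2$, and $R$ is a polynomial of degree $p\ge0$, positive on $z\ge0$, whose zeros are all real. We write $-d$ for its largest zero. These data may differ on the two sides.

Below its barrier, Eq. (7) is admissible with $p=0$. Every quartic double well, symmetric or not, is admissible with $p=2$ at all energies with four simple real turning points. We place the origin at its barrier top. Our main example is

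$$v=\frac{(z^2-z_0^2)^2}{4z_0^2},\qquad z_{1,2}^2=z_0^2\mp2z_0\sqrt\epsilon,\qquad d=z_1,\tag{12}$$

which is admissible for $0<\epsilon<v(0)=z_0^2/4$. Its wells have the same frequency as those of Eq. (7).

For the MAF we use one Airy piece for each turning point, joined anywhere between $z_1$ and $z_2$. The Miller-Good (MG) approximation uses a single piece on each half-line. Writing $\sigma$ for the variable $s$ defined by Eq. (9), it is

$$\tilde\psi=\sigma'^{-1/2}D_\nu(\sqrt2\,\sigma),\qquad \nu=\tfrac12(\kappa^2-1),\tag{13}$$

where $D_\nu$ is the decaying parabolic cylinder function. The two halves are joined at the origin. For even $v$, the levels are therefore the roots of

$$D_\nu=0\quad\text{(odd)},\qquad \sqrt2\,D_\nu'=\frac{\sigma''(0)}{2\sigma'(0)^2}D_\nu\quad\text{(even)},\tag{14}$$

with $D_\nu$ and $D'_\nu$ evaluated at $\sqrt2\,\sigma(0)$. Define

$$\eta=\frac{3p(p+4)}{16d^2},\tag{15}$$

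taking the larger value from the two sides, with $\eta=0$ for $p=0$.

**Theorem 3.** *Every MG level $\epsilon^{\rm MG}$ at which $v$ is admissible obeys Lemma 1 with this $\eta$. Every MAF level $\epsilon^{\rm MAF}$ with $n$ nodes at which $v$ is admissible exceeds $\epsilon_n$. If $v$ is admissible throughout $[\epsilon_n,\epsilon^{\rm MAF}]$, there is an MG level with $n$ nodes such that*

$$\epsilon^{\rm MG}-\eta\le\epsilon_n\le\epsilon^{\rm MG}<\epsilon^{\rm MAF}.\tag{16}$$

For Eq. (7), $\eta=0$ and we recover the known exact solution. For the quartic (12), every MG level below the barrier satisfies

$$0<\epsilon^{\rm MG}-\epsilon_n\le\frac{9}{4z_1^2}.\tag{17}$$

In physical units the right side is $9\hbar^2/(8mx_1^2)$, where $2x_1$ is the width of the barrier at the approximate energy. It tends to zero as the barrier widens, including for the ground state.

### D. Wave Functions and the Splitting

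For even potentials the unknown gap $\Gamma$ can be eliminated.

**Theorem 4.** *Let $v$ be even and admissible at an MG level, and put $b=\sigma'(0)$. If $bz_1\ge4$, then*

$$\sin\theta\le\frac{4\eta}{5b^2}.\tag{18}$$

*In particular, for the quartic (12) with $z_1^3\ge64z_0$,*

$$\sin\theta\le\frac{36z_0}{5z_1^3},\qquad \big|\epsilon_n-(\epsilon^{\rm MG}-\langle U\rangle)\big|\le\frac{9z_0}{z_1^5}.\tag{19}$$

Consider all quartic levels up to a fixed fraction, less than one, of the barrier height. For these $z_1$ is comparable to $z_0$. The wave function error is therefore $O(z_0^{-2})$ and the corrected energy error is $O(z_0^{-4})$, uniformly in $n$.

These estimates are too coarse for the exponentially small splitting $\Delta=\epsilon_{2k+1}-\epsilon_{2k}$. It requires *relative* accuracy inside the barrier. Normalize all functions on $z>0$, and choose signs so that $\tilde\psi>0$ on $(0,z_1)$ and $\langle\psi_n,\tilde\psi\rangle\ge0$. Let $t$ be any upper bound on $\tan\theta$, from Eq. (5) or (18), and put

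$$M=\int_0^{z_1}\tilde\psi^2dz,\qquad \tau=\int_0^{z_1}\frac{dz}{\sqrt{v-\epsilon^{\rm MG}}}.$$

**Theorem 5.** *Let $v$ be even, admissible at an MG level, and nonincreasing on $[0,z_1]$. If $t<\sqrt M$, then*

$$\Big|\ln\frac{\psi_n(z)}{\tilde\psi(z)}\Big|\le\Lambda\equiv\eta\tau-\ln\Big(1-\frac t{\sqrt M}\Big)\qquad(0<z\le z_1).\tag{20}$$

*Suppose these hypotheses hold for both $n=2k$ and $n=2k+1$, labelled $e$ and $o$. Put $\Omega=\int_0^\infty\tilde\psi_e\tilde\psi_o$ and $\tilde\Delta=\tilde\psi_e(0)\tilde\psi_o'(0)/\Omega$. If $t_e+t_o<\Omega$, then*

$$\Big|\ln\frac{\Delta}{\tilde\Delta}\Big|\le\Lambda_e+\Lambda_o-\ln\Big(1-\frac{t_e+t_o}{\Omega}\Big).\tag{21}$$

Every quantity on the right is determined by the approximation alone. For the quartic at fixed $k$, the right side is $O(z_0^{-2}\ln z_0)$.

### E. The WKB Approximation

The sign of the residual also gives an inequality that involves no special functions.

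**Corollary 6.** *Let $v$ be even and admissible at $\epsilon$, with $v'(0)=0$. If*

$$\int_{z_1}^{z_2}\sqrt{\epsilon-v}\,dz=\pi\big(k+\tfrac12\big)\quad\text{and}\quad K\equiv\int_{-z_1}^{z_1}\sqrt{v-\epsilon}\,dz\ge\tfrac23,$$

*then $\epsilon_{2k}<\epsilon$.*

Thus the Bohr-Sommerfeld energy of one well is an upper bound on the even member of the corresponding doublet.

## IV. Summary

The MAF wave function is an exact eigenfunction of a slightly altered potential. We have shown that the alteration is positive when all turning points are real. For the double well of Ref. [1], this turns the MAF into a two-sided bound on every level, with a guaranteed wave function.

For admissible double wells, treating the two turning points of each well together removes a positive part of the alteration and improves the energy bound. What remains is controlled by Eq. (10). For the symmetric quartic well, the errors in the energy, the wave function and the relative splitting then all vanish as the barrier grows, with explicit bounds at finite barrier height.

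The constants are not claimed to be optimal. Potentials with complex turning points are not covered, and these include the quartic well above its barrier.

## Appendix A: The Sign of the Residual

We prove Theorem 2. Let $J=s(I)$, let $f:J\to I$ be the inverse of $s$, and let $\mathbb C_+$ be the open upper half-plane.

**The action plane.** Put $\zeta(s)=\int\sqrt P\,ds$, integrating from the largest zero of $P$, with the root positive to the right of that zero. This is a Schwarz-Christoffel map of $\mathbb C_+$.

In case 1 its image is the sector $\Sigma=\{0<\arg\zeta<3\pi/2\}$.

In case 2 put $S=\pi\kappa^2/2$. The image is the exterior of the half-strip $\{\operatorname{Re}\zeta\ge0,\ -S\le\operatorname{Im}\zeta\le0\}$. This is the union of $\Sigma$ and the sector $\Sigma'=\{\pi/2<\arg(\zeta+iS)<2\pi\}$. The two sectors overlap in the half-plane $\operatorname{Re}\zeta<0$.

Near the vertex of either sector, $Z=f\circ\zeta^{-1}$ is holomorphic and takes values in $\mathbb C_+$, because $f$ is real analytic with $f'>0$. By Eq. (1) it satisfies $dZ/d\zeta=Q(Z)^{-1/2}$. The root has a single-valued branch on $\mathbb C_+$.

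**Continuation along rays.** Continue $Z$ along a ray from the vertex into the sector, with distance $t$ as parameter. Write the result as $z(t)$ and put $y=\operatorname{Im}z$. Then

$$|\dot z|=|Q(z)|^{-1/2},\qquad \ddot z=-\frac{Q'(z)}{2Q(z)}\,\dot z^2.$$

Suppose $y>0$ and $\dot y=0$ at some point. Then $\dot z$ is real and nonzero there. Summing over the zeros $r_j$ of $Q$, which are real,

$$\ddot y=-\frac{\dot z^2}{2}\operatorname{Im}\sum_j\frac1{z-r_j}=\frac{\dot z^2}{2}\sum_j\frac{y}{|z-r_j|^2}>0.$$

So $y$ has no positive local maximum. It starts from zero and is initially positive, so it is nondecreasing, and the path never returns to the real axis. (This is an elementary instance of the uniqueness of geodesics of a quadratic differential [15].)

Also $|Q(z)|\ge|g|\,y^{\deg Q}$, where $g$ is the leading coefficient. Hence $|\dot z|$ stays bounded after any initial time, and the continuation exists for all $t$. The rays fill the sector, so $Z$ is a holomorphic map from the whole sector into $\mathbb C_+$.

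In case 2, the continuations from both vertices agree with $f\circ\zeta^{-1}$ along the left side of the segment $[-iS,0]$. By the identity theorem they agree on the whole overlap. In both cases, therefore, $Z\circ\zeta$ extends $f$ to a holomorphic map $\mathbb C_+\to\mathbb C_+$.

**Positivity.** A holomorphic self-map of $\mathbb C_+$ that continues analytically, with real values, across $J$ has the Nevanlinna representation [16]

$$f(s)=A+Bs+\int\Big(\frac1{x-s}-\frac{x}{1+x^2}\Big)d\rho(x).$$

Here $A$ is real, $B\ge0$, and $\rho$ is a positive measure on $\mathbb R\setminus J$. The classical variance formula for its Schwarzian derivative follows directly. Fix $s\in J$. Let $Y$ be the random variable that equals $1/(s-x)$ with weight $d\rho(x)/[(s-x)^2f'(s)]$ and equals $0$ with weight $B/f'(s)$. These weights sum to one, and

$$f''/f'=-2\,\mathbb EY,\qquad f'''/f'=6\,\mathbb EY^2.$$

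Hence $\{f,s\}=6\operatorname{Var}Y$. Since $\{s,z\}=-s'^2\{f,s\}$,

$$U=3s'^2\operatorname{Var}Y\ge0.\tag{A1}$$

If the variance vanishes at one point, then $Y$ is constant and $f$ is a Möbius map. The identity $Q(f)f'^2=P$ forbids a finite pole, so $f$ is affine and $p=0$. Conversely, if $p=0$ then $s$ is affine and $U\equiv0$.

**The upper bound.** Now $J=(s_*,\infty)$, where $s_*$ is the limit of $s$ at $z_*$. So $0\le Y\le1/(s-s_*)$. It follows that $N\equiv s''/s'=2s'\,\mathbb EY\ge0$, and $s$ is convex.

Write $Q=R\prod_j(z-z_j)$, with the product over the chosen zeros. Equation (1) reads

$$\frac{s'^2}{R}=\prod_j\frac{z-z_j}{s(z)-s(z_j)}.$$

By convexity, each factor on the right is positive and nonincreasing. With $X=z-z_*$, this gives

$$N\le\frac{R'}{2R}\le\frac p{2X}.$$

Thus $s'X^{-p/2}$ is nonincreasing, and integration gives $s-s_*\ge s'X/(1+p/2)$.

The range of $Y$ implies $\operatorname{Var}Y\le\mathbb EY\,[1/(s-s_*)-\mathbb EY]$. Equation (A1) then yields

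$$U\le\frac{3N}{2}\Big(\frac{1+p/2}{X}-\frac N2\Big).$$

The right side increases with $N$ on $[0,p/(2X)]$. Its value at the endpoint is Eq. (10). ∎

## Appendix B: The Energies

Write $\lambda_n(\cdot)$ for the $n$th eigenvalue of an operator, counted from zero.

**Proof of Lemma 1.** By the oscillation theorem, $\tilde\epsilon=\lambda_n(H+U)$. The min-max principle gives Eq. (4) and the strict inequality.

The function $(H-\tilde\epsilon+\eta/2)\tilde\psi=(\eta/2-U)\tilde\psi$ has norm at most $\eta/2$. Expanding $\tilde\psi$ in exact eigenfunctions gives $\Gamma\sin\theta\le\eta/2$.

Put $\delta=\tilde\epsilon-\epsilon_n$, so that $\langle\psi_n,(\delta-U)\tilde\psi\rangle=0$. Write $\pm\psi_n=\cos\theta\,\tilde\psi+\sin\theta\,\chi$, with $\chi$ a unit vector orthogonal to $\tilde\psi$. Then

$$(\delta-\langle U\rangle)\cos\theta=\sin\theta\,\langle\chi,(U-\eta/2)\tilde\psi\rangle,$$

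which gives the second bound in Eq. (5). ∎

**Proof of Lemma 2.** Positivity follows from Theorem 2. By scaling we may take $\epsilon=1$. Apply the chain rule for Schwarzian derivatives to $\frac23|q|^{3/2}$, and use $q'/q=q'^3/Q$. This gives

$$U=\frac{5Q'^2-4QQ''-5q'^6}{16Q^2}=\frac{12z^2+8-5q'^6}{16(z^2-1)^2}.\tag{B1}$$

Put $\ell=(4+6z)/5$. Direct differentiation gives

$$\frac{d}{dz}\Big[\frac{2Q|Q|^{1/2}}{3\ell}\Big]=|Q|^{1/2}\Big[1+\frac{4(z-1)^2}{25\ell^2}\Big]\ge|Q|^{1/2}.$$

Integrating from $1$ in either direction, we obtain $|Q|^{3/2}/\ell\ge|q|^{3/2}$ for $z\ge0$. Since $q'^2=Q/q$, this says $q'^3\ge\ell$.

Finally $12z^2+8-5\ell^2=\frac{24}5(z-1)^2$, so Eq. (B1) gives $U\le3/[10(z+1)^2]$. ∎

**Proof of Theorem 1.** The residual at energy $\epsilon$ is $U_\epsilon(z)=U_{\rm SHO}\big(\big||z|-z_0\big|\big)$. It lies in $(0,3/(10\epsilon)]$, so Lemma 1 applies.

An energy is a level with $n$ nodes exactly when it is a zero of

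$$F(\epsilon)=\lambda_n(H+U_\epsilon)-\epsilon.\tag{B2}$$

The residual depends continuously on $\epsilon$ in the supremum norm, so $F$ is continuous. Also $F(\epsilon_n)>0$ and $F\to-\infty$ as $\epsilon\to\infty$. Hence a level exists.

For the last claim, apply Lemma 3 of Appendix C with $a=z_0$ and $\kappa^2=\epsilon_n$. It gives $\tilde\epsilon>\epsilon_n>5/8$ and a same-parity gap greater than $5/4$. The point $\tilde\epsilon-\eta/2$ is within $\eta/2<0.24$ of $\epsilon_n$. So $\Gamma>1$, and Eq. (5) finishes the proof. ∎

**Proof of Theorem 3.** On each half-line, Theorem 2 gives

$$0\le U^{\rm MG}\le\frac{3p(p+4)}{16(|z|+d)^2}\le\eta$$

when $p>0$, and $U^{\rm MG}=0$ when $p=0$. Lemma 1 therefore applies.

The Langer variable of $Q$ at $z_2$ is the Langer variable of $\sigma^2-\kappa^2$ at $\kappa$, composed with $\sigma(z)$. The same holds for $z_1$ and $-\kappa$. The chain rule then gives

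$$U^{\rm MAF}=U^{\rm MG}+\sigma'^2\,U_{\rm SHO}(\pm\sigma)>U^{\rm MG},\tag{B3}$$

where $U_{\rm SHO}$ is taken at energy $\kappa^2$ and is positive by Theorem 2. The added term is bounded, by Eq. (6) and because $\sigma'/\sigma$ is bounded at infinity. Hence $\epsilon^{\rm MAF}>\epsilon_n$.

Now form $F$ as in Eq. (B2), using $U^{\rm MG}$. The turning points are simple, so $U^{\rm MG}$ is jointly continuous in $z$ and $\epsilon$ on each half-line. It also decays at infinity, locally uniformly in $\epsilon$. So $F$ is continuous.

We have $F(\epsilon_n)\ge0$, while Eq. (B3) gives $F(\epsilon^{\rm MAF})<0$. Thus $F$ has a zero in $[\epsilon_n,\epsilon^{\rm MAF})$. ∎

## Appendix C: The Wave Functions

Let $L=-d^2/d\sigma^2+\sigma^2$ act on $(-a,\infty)$, with the condition $u'(-a)=\beta u(-a)$. Here $0\le\beta\le\infty$, and $\beta=\infty$ means $u(-a)=0$. Write $\mu_j=\lambda_j(L)$.

**Lemma 3.** *If $\mu_k=\kappa^2$ and $a-\kappa\ge4$, then $|\kappa^2-(2k+1)|<3/8$. All other eigenvalues of $L$ are farther than $5/4$ from $\kappa^2$.*

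*Proof.* We use the standard localization argument [17]. Put $c=\sqrt{\kappa^2+2}$, so that $a-c\ge4-\sqrt2$. Let $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$, where $\vartheta$ rises linearly from $0$ at $-a$ to $\pi/2$ at $-c$ and is constant elsewhere. Then

$$\chi_1'^2+\chi_2'^2\le\alpha\equiv\frac{\pi^2}{4(4-\sqrt2)^2}<\frac38.$$

Let $\mathcal E$ be the quadratic form of either $L$ or the whole-line oscillator. Since $\beta\ge0$ and $\sigma^2\ge c^2$ on the support of $\chi_2$,

$$\mathcal E[u]\ge\mathcal E[\chi_1u]+c^2\|\chi_2u\|^2-\alpha\|u\|^2.$$

The two forms agree on $\chi_1u$. The min-max principle therefore gives

$$\mu_j\ge\min(2j+1,c^2)-\alpha,\qquad 2j+1\ge\min(\mu_j,c^2)-\alpha.$$

Taking $j=k$ gives $|\kappa^2-(2k+1)|\le\alpha$. Taking $j=k\pm1$ then gives $\mu_{k+1}\ge\kappa^2+2-2\alpha$ and $\mu_{k-1}\le\kappa^2-2+2\alpha$. ∎

**Proof of Theorem 4.** Work on $z>0$, with $\psi_n$ normalized there, and put $a=-\sigma(0)$. Convexity gives $\sigma'\ge b$, and so $a-\kappa\ge bz_1\ge4$.

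Under $\psi\mapsto\sigma'^{1/2}\psi$, the odd boundary condition becomes $\beta=\infty$. The even one becomes $\beta=\sigma''(0)/(2b^2)\ge0$. The function $\phi=\sigma'^{1/2}\tilde\psi$ is an eigenfunction of $L$ with eigenvalue $\kappa^2$.

The function $u=\sigma'^{1/2}\psi_n$ obeys the same boundary condition and decays rapidly. It satisfies

$$(L-\kappa^2)u=\sigma'^{-2}(U-\delta)u,\qquad \delta=\epsilon^{\rm MG}-\epsilon_n.$$

Both $U$ and $\delta$ lie in $[0,\eta]$, and $u^2d\sigma=\sigma'^2\psi_n^2dz$. So the right side has norm at most $\eta/b$ in $L^2(d\sigma)$.

Write $u=C\phi+u_\perp$, with $u_\perp$ orthogonal to $\phi$ in that space. Lemma 3 gives $\|u_\perp\|\le4\eta/(5b)$. Therefore

$$\sin\theta\le\|\psi_n-C\tilde\psi\|_{L^2(dz)}=\|u_\perp/\sigma'\|_{L^2(d\sigma)}\le\frac{4\eta}{5b^2}.$$

For the quartic, $R=(z+z_1)(z+z_2)/(4z_0^2)$. Let $h=2\kappa/(z_2-z_1)$ be the slope of the chord of $\sigma$ over $[z_1,z_2]$. Equation (9) gives $\kappa^2\le\sqrt{R(z_2)}\,(z_2-z_1)^2/4$, so

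$$h^2\le\sqrt{R(z_2)}\le z_2/z_0.$$

By convexity, the chords over $[0,z_1]$ and $[0,z_2]$ have slope at most $h$. Equation (1) at $z=0$ now gives

$$b^2\ge\frac{R(0)}{h^2}\ge\frac{z_1}{4z_0}.$$

Thus $z_1^3\ge64z_0$ implies $bz_1\ge4$, and Eq. (18) becomes the first bound in Eq. (19). That bound is at most $0.1125$, so $\tan\theta\le7.25\,z_0/z_1^3$. The second bound follows from Eq. (5). ∎

## Appendix D: The Splitting and the WKB Bound

**Proof of Theorem 5.** Put $Q=v-\epsilon^{\rm MG}$. The two functions satisfy $\psi_n''=(Q+\delta)\psi_n$ and $\tilde\psi''=(Q+U)\tilde\psi$, with $\delta$ and $U$ in $[0,\eta]$. They obey the same condition at the origin, and neither vanishes on $(0,z_1]$.

Fix $z\in(0,z_1)$ and put $w=\sqrt{Q(z)}$. Let $y$ be the absolute value of either function. Since $Q$ is nonincreasing, $y''\ge w^2y$ on $(0,z)$, and $y'(0^+)\ge0$. Hence $y'(x)\cosh wx-wy(x)\sinh wx\ge0$, which gives

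$$\frac{y(x)}{y(z)}\le\frac{\cosh wx}{\cosh wz}\qquad(0\le x\le z).$$

Put $r=\psi_n/\tilde\psi$. The Wronskian identity $\tilde\psi^2r'=\int_0^z(\delta-U)\psi_n\tilde\psi\,dx$ yields

$$\Big|\frac{r'}{r}\Big|\le\eta\int_0^z\frac{\cosh^2wx}{\cosh^2wz}\,dx\le\frac\eta w.$$

So $\ln|r|$ varies by at most $\eta\tau$ on $(0,z_1]$.

Next, $\|\psi_n-\tilde\psi\|=2\sin(\theta/2)\le t$, so $\int_0^{z_1}(r-1)^2\tilde\psi^2\le t^2$. At some point of the interval, therefore, $|r-1|\le t/\sqrt M<1$. This proves Eq. (20).

Integrating the Wronskian of the exact pair over $z>0$ gives the Herring-type identity [11]

$$\Delta=\frac{\psi_{2k}(0)\,\psi_{2k+1}'(0)}{\int_0^\infty\psi_{2k}\psi_{2k+1}\,dz}.$$

Equation (20), in the limit $z\to0$, controls both factors in the numerator. The denominator differs from $\Omega$ by at most $t_e+t_o$. This proves Eq. (21). ∎

**The rate for the quartic.** We use the harmonic approximation [17]. As $z_0\to\infty$ at fixed $k$, both exact levels tend to $2k+1$. Both half-line eigenfunctions approach $\pm h_k(z-z_0)$ in $L^2$, where $h_k$ is the normalized Hermite function.

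For large $z_0$ we have $F(\epsilon_n+1)\le\eta-1<0$, so there is an MG level in $[\epsilon_n,\epsilon_n+1)$. For this level, Eqs. (17) and (19) allow $\eta$ and $t$ to be $O(z_0^{-2})$. It follows that $\Omega\to1$ and

$$M\to\int_{-\infty}^{-\sqrt{2k+1}}h_k^2>0.$$

Finally, $R\ge z_1z_2/(4z_0^2)$ and $z_2-z_1\to2\sqrt{2k+1}$, so

$$\tau\le\frac{4z_0}{\sqrt{z_1z_2}}\operatorname{arsinh}\sqrt{\frac{z_1}{z_2-z_1}}=O(\ln z_0).$$

The right side of Eq. (21) is therefore $O(z_0^{-2}\ln z_0)$.

**Proof of Corollary 6.** Here $\kappa^2=2k+1$, so $\tilde\psi=\sigma'^{-1/2}h_k(\sigma)$, which has $k$ nodes on $z>0$. Put $a=-\sigma(0)$ and $w=\sqrt{a^2-\kappa^2}$.

On $\sigma<-a$ the function $|h_k|$ decays at $-\infty$ and satisfies $|h_k|''\ge w^2|h_k|$. Hence $h_k'/h_k\ge w$ at $-a$.

Differentiating Eq. (1) at the origin, where $Q'=0$, gives $\sigma''/\sigma'^2=a/w^2$. Therefore

$$\frac{\tilde\psi'(0)}{\tilde\psi(0)}\ge\sigma'(0)\Big(w-\frac a{2w^2}\Big).\tag{D1}$$

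The barrier action satisfies

$$\frac K2=\int_\kappa^a\sqrt{\sigma^2-\kappa^2}\,d\sigma\le\frac23(a+\kappa)^{1/2}(a-\kappa)^{3/2}\le\frac{2w^3}{3a}.$$

So $K\ge2/3$ gives $2w^3\ge a$, and the right side of Eq. (D1) is nonnegative.

Thus $\epsilon$ is the $k$th eigenvalue of $H+U$ on the half-line, with a nonnegative Robin coefficient. The condition $v'(0)=0$ excludes $p=0$, so $U>0$. By the min-max principle, $\epsilon$ exceeds the $k$th Neumann eigenvalue of $H$, which is $\epsilon_{2k}$. ∎
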